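# Quadratic oscillation law and a lower bound for the tails of dispersion-managed solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soliton tails are studied in the path-averaged Gabitov–Turitsyn equation with a two-step dispersion map. At zero average dispersion every soliton is proved to exceed every Gaussian on almost all time scales. For a real even or odd soliton, the number of sign changes in $[0,T]$ is of order $T^2$. Outside a set of zero logarithmic density it is asymptotic to $T^2/(2\pi s)$, where $s$ is the map strength. Simultaneous Gaussian decay in time and frequency is excluded for any average dispersion.

*OCIS codes:* 060.2330, 060.5530, 190.5530.

Dispersion management limits the spreading of optical pulses by joining fiber spans with opposite signs of dispersion. For a two-step map of strength $s>0$ and average dispersion $\langle d\rangle$, the slow evolution obeys the Gabitov–Turitsyn equation [1]. Its stationary profiles satisfy

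$$\lambda A-\langle d\rangle A_{tt}=\frac1s\int_{-s/2}^{s/2}U_{-r}\big(|U_rA|^2U_rA\big)\,dr,\qquad U_r=e^{ir\partial_t^2}. \tag{1}$$

A soliton here means any nonzero complex solution in $L^2(\mathbb R)$. For $\langle d\rangle=0$ solitons exist [2], and necessarily $\lambda>0$.

Lushnikov [3] computed a real even soliton and conjectured that its tail is an exponentially decaying envelope times

$$\cos\big(t^2/2s+a_1|t|+a_2\big). \tag{2}$$

He later gave a formal derivation [4]. The rigorous results on the tails are upper bounds. Hundertmark and Lee [5] proved decay faster than any power at $\langle d\rangle=0$. Erdoğan, Hundertmark and Lee [6] proved exponential decay, which Green and Hundertmark [7] extended to $\langle d\rangle\ge0$ and general maps. These bounds allow Gaussian tails without any oscillation. To our knowledge, neither a lower bound excluding such tails nor the quadratic law in Eq. (2) has been proved. This Letter proves both, up to a small exceptional set of scales.

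Call $S\subset[1,\infty)$ *thin* if

$$\sup_{T\ge1}\int_{S\cap[T,\Lambda T]}\frac{dt}{t}=o(\log\Lambda),\qquad\Lambda\to\infty .$$

A thin set has zero logarithmic density. Put $M(T)=\max_{T\le|t|\le3T}|A(t)|$. For real $A$, let $N(T)$ count its sign changes in $[0,T]$, and let $Z(T)$ count its zeros there with multiplicity.

**Theorem.** *Let $A$ be a soliton and $\varepsilon>0$.*

*(a) If $\langle d\rangle=0$, then $M(T)>e^{-\varepsilon T^2}$ outside a thin set. Also outside a thin set, at least one of the functions $\operatorname{Re}A(\pm t)$, $\operatorname{Im}A(\pm t)$ has at least $\big(\frac3{2\pi s}-\varepsilon\big)T^2$ sign changes in $[T,2T]$.*

*(b) If $\langle d\rangle=0$ and $A$ is real and even or odd, then*

$$cT^2\le N(T)\le Z(T)\le CT^2\quad\text{for all large }T,$$

*with $c>0$. For $t>0$ one has $A=\rho(t)\cos\big(t^2/2s+\varphi(t)\big)$ with real-analytic $\rho,\varphi$, and outside a thin set*

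$$\Big|N(T)-\frac{T^2}{2\pi s}\Big|+\Big|Z(T)-\frac{T^2}{2\pi s}\Big|+\int_T^{2T}|\varphi'|\,dt\le\varepsilon T^2. \tag{3}$$

*(c) For any real $\langle d\rangle$ and $\lambda$, the functions $e^{\varepsilon t^2}A(t)$ and $e^{\varepsilon\omega^2}\hat A(\omega)$ are not both bounded.*

Letting $\varepsilon\to0$ slowly in (3) gives the asymptotic law stated in the abstract.

The main task is the lower bound. If a soliton were Gaussian-small on many scales, it would have an accurate entire approximation. We find a complex point just outside the sector where this approximation is bounded. At that point the nonlinear term is either much smaller or much larger than the linear term, so the equation cannot hold.

Rescale to $s=1$. We write $\|\cdot\|$ for the $L^2$ norm and $f^*(z)=\overline{f(\bar z)}$. The kernel of $U_r$ gives

$$U_{-r}\big(|U_rf|^2U_rf\big)(x)=\frac1{4\pi|r|}\iint e^{-iy_1y_2/2r}f(x+y_1)f(x+y_2)f^*(x+y_1+y_2)\,dy. \tag{4}$$

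The lens transform $F=e^{ix^2/4}U_{-1/2}A$ therefore turns Eq. (1) into

$$\lambda F-\langle d\rangle(\partial_x-ix/2)^2F=\mathcal N(F):=\int_0^\infty U_{-r}\big(|U_rF|^2U_rF\big)\frac{dr}{1+r}. \tag{5}$$

By the $L^8_rL^4_x$ Strichartz estimate, $\mathcal N$ is a bounded cubic map on $L^2$. The same holds with any weight in $L^2(dr)$, with a bound proportional to its norm. The derivative $D\mathcal N(F)$ is compact. Indeed, by approximation we may take $F$ to be Schwartz and the weight bounded and compactly supported. Compactness then follows from local smoothing [8], by which $\phi\mapsto U_r\phi$ is compact from $L^2$ to $L^2_{\rm loc}(dr\,dx)$.

For Schwartz $f$, Eq. (4) also gives

$$\mathcal N(f)(x)=\iint K\,f(x+y_1)f(x+y_2)f^*(x+y_1+y_2)\,dy,\qquad K=\frac{e^{\xi}E_1(\xi)}{4\pi},\quad \xi=\frac{iy_1y_2}2, \tag{6}$$

where $E_1$ is the exponential integral. From the quadrant with signs $e_1,e_2$, the kernel continues to a function $K_{e_1e_2}$ on $e_j\operatorname{Re}y_j\ge0$, where $|\arg\xi|\le3\pi/2$. In this range $e^\xi E_1(\xi)$ is bounded for $|\xi|\ge1$. Moreover $E_1(\xi)+\log\xi$ is entire. Hence

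$$|K_{e_1e_2}|\le C\big(1+|y_1y_2|^{-1/2}\big),\qquad \sum_{e_1,e_2}e_1e_2K_{e_1e_2}=-\frac i2e^{iy_1y_2/2}\quad(y_1,y_2\in-i\mathbb R_+). \tag{7}$$

We will use the compactness theorem for subharmonic functions [9, Theorem 4.1.9]. A sequence $u_n$ on a domain that is locally uniformly bounded above has a subsequence tending either to $-\infty$ locally uniformly, or to a subharmonic $u$ in $L^1_{\rm loc}$. In the latter case the Riesz measures converge weakly, and Hartogs' bound $\limsup\sup_{\mathcal K}(u_n-\phi)\le\sup_{\mathcal K}(u-\phi)$ holds for compact $\mathcal K$ and continuous $\phi$.

Set $\langle d\rangle=0$. The proof of (a) and (b) has seven steps.

**(i)** We first separate the quadratic phase, using Angenent's parameter trick [10]. The function $F_\tau(x)=F(e^\tau x)$ solves $\lambda F_\tau=\mathcal N_\tau(F_\tau)$, where $\mathcal N_\tau$ has weight $(e^{-2\tau}+r)^{-1}$. This weight is analytic in $\tau$ with values in $L^2(dr)$.

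The real-linear operator $\lambda-D\mathcal N(F)$ is Fredholm of index zero, so adding a suitable finite-rank operator $P$ makes it invertible. By density, we may take the functionals defining $P$ to be finite sums of Hermite functions. Then $PF_\tau$ is analytic in $\tau$. Apply the analytic implicit function theorem to

$$\lambda\phi-\mathcal N_\tau(\phi)+P\phi=PF_\tau .$$

By local uniqueness, the continuous curve $F_\tau$ is analytic near $\tau=0$.

Thus the functions $e^{v/2}F(\pm e^v)$ have exponentially weighted $L^2$ Fourier transforms, and are bounded and holomorphic in a strip. So $F$ is holomorphic in a double sector about the real axis, with $|F(x)|\le C|x|^{-1/2}$.

For $t>0$, inversion of the lens transform gives

$$A(t)=\frac{t}{\sqrt{2\pi i}}\int e^{it^2\phi(\xi)}F(t\xi)\,d\xi,\qquad \phi=\frac12+\Big(\frac{\xi^2}4-\xi\Big)=-\frac12+\frac{(\xi-2)^2}4 .$$

For small $k>0$, deform the contour into two pieces. The first runs from $-(1+ik)\infty$ through $0$ to $1-ik$, and on it $\operatorname{Im}(\xi^2/4-\xi)\ge c|\xi|(1+|\xi|)$. The second is the ray from $1-ik$ through $2$, and on it $\operatorname{Im}(\xi-2)^2\ge c|\xi-2|^2$. Consequently

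$$A=e^{it^2/2}G_++e^{-it^2/2}G_-,\qquad |G_\pm(t)|\le C|t|^{-1/2}, \tag{8}$$

with $G_\pm$ holomorphic in a sector about $t>0$. The same holds for $A(-t)$. A picture of the soliton as two conjugate chirped pulses was proposed in Ref. [11]. Eq. (8) alone does not imply oscillation, since Gaussian amplitudes $G_\pm$ could cancel the phases.

Rotating the whole contour in the variable $x=t\xi$ shows that $A$ is entire with $|A(t)|\le Ce^{C|t|^2}$. Together with Eq. (8), this gives

$$|A(x+iy)|\le Ce^{C|y|(|x|+|y|)}. \tag{9}$$

**(ii)** Next we pass to the time–frequency plane. For $p=(X,\Xi)$ put

$$\psi_p(x)=2^{-1/2}\pi^{-3/4}e^{i\Xi x-(x-X)^2/2},\qquad V(p)=\int F\bar\psi_p\,dx,$$

$$\mathcal E(T)=\int_{|p|>T}|V|^2dp,\qquad F^\Omega=\int_{|p|\le\Omega}V\psi_p\,dp .$$

Then $F^\Omega$ is entire and $\|F-F^\Omega\|^2\le\mathcal E(\Omega)$.

Let $\alpha(T)=\|A1_{|t|>T}\|$. We use the support argument of Ref. [5]. By Eq. (4), the nonlinearity in Eq. (1) maps $A1_{|t|\le T}$ to a function supported in $[-3T,3T]$. Its derivative at $A$ is compact, and $A1_{|t|>T}/\alpha(T)$ tends weakly to zero. Hence $\alpha(3T)=o(\alpha(T))$, and $\alpha(T)^2\le6TM(T)^2$ for large $T$.

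Up to a phase, $V(p)$ is the Fourier transform of $A$ at a frequency $\omega_0$, taken with a fixed complex Gaussian window centered at a time $t_0$. The map $p\mapsto(t_0,\omega_0)$ is linear and area preserving. For $|\omega_0|\ge C|t_0|$, shift the contour by a small multiple of $-i\omega_0$ and use (9). This gives $|V|\le Ce^{-c\omega_0^2}$. By Plancherel's theorem, the integral of $|V|^2$ over $|t_0|\ge2T$ is at most $\alpha(T)^2+Ce^{-cT^2}$. Thus

$$\mathcal E(CT)\le6TM(T)^2+Ce^{-cT^2}.$$

To prove the lower bound in (a), it now suffices to show that $\{T:\mathcal E(T)\le e^{-\varepsilon_0T^2}\}$ is thin for each $\varepsilon_0\in(0,1)$. Suppose it is not, and let $B$ be its image under $v=\log T$. The supremum of the densities of $B$ in intervals of length $\ell$ then tends to some $D>0$ as $\ell\to\infty$. The limit exists by subadditivity. Steps (iii)–(vi) derive a contradiction.

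**(iii)** We choose a scale at which the sector of boundedness is nearly narrowest. Fix $0<\kappa<1/100$. Take $\ell$ large, and then a much longer interval $I\subset[0,\infty)$ in which $B$ has density close to $D$. Let $v_c$ be its center.

Let $W$ be the union of the subintervals of $I$ that miss $B$ and have length at least $\ell$. Divide $I$ into blocks of length $\ell/3$. Each block has density at most $D+o(1)$, and the blocks missing $B$ have total length at least $|W|/3$. We can therefore arrange $|W|\le\kappa|I|/1000$.

Let $W^*$ be the union of all intervals $J$ with $|J\cap W|\ge\kappa|J|/4$. The maximal inequality gives $|W^*|\le8|W|/\kappa\le|I|/100$.

Put $n_0=\ell/\kappa$. For $|v-v_c|\le|I|/10$, call a number $n'=2^jn_0$, $j\ge0$, *good* if every subinterval of $I\cap[v-n',v+n']$ of length $\kappa n'$ meets $B$. Let $n(v)$ be the least such number from which on all are good. Then $n(v)\le\max(n_0,2|W|/\kappa)\le|I|/100$. If $n(v)>n_0$, then $n(v)/2$ is not good, so $[v-n(v),v+n(v)]\subset W^*$.

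Let $\vartheta(w)\in[0,\pi/2]$ be the angle between $w$ and the real axis. With $\Omega=e^{\sup I}$, define the lower semicontinuous function

$$\chi(v)=\min\Big(\{\pi/3\}\cup\{\vartheta(w):|w|=e^v,\ |F^\Omega(w)|\ge3\}\Big).$$

Let $v_0$ minimize

$$\chi(v)+n_0^{-1}e^{-n_0}\big|[v_c,v]\setminus W^*\big|$$

over $|v-v_c|\le|I|/10$. For long $I$, the second term forces $|v_0-v_c|<|I|/20$. Put $n=n(v_0)$. Whether $n=n_0$ or $n>n_0$, minimality gives

$$\chi(v)\ge\chi(v_0)-e^{-n},\qquad |v-v_0|\le n .$$

Set

$$R_0=e^{v_0},\quad Q=e^{n/2},\quad\theta=\chi(v_0)-1/Q,\quad\varepsilon=\varepsilon_0Q^{-8\kappa},\quad f=F^{QR_0}.$$

Given $T$, use the least good $n'\ge\max(n,2|\log(T/R_0)|)$. Then $B$ meets $[\log T-\kappa n',\log T]$, and monotonicity of $\mathcal E$ gives

$$\mathcal E(T)\le\exp\big[-\varepsilon_0T^2\max(Q,T/R_0)^{-8\kappa}\big],\qquad R_0/Q\le T\le\Omega. \tag{10}$$

Now let $\kappa\to0$ along a sequence. Then $Q\to\infty$, $R_0\ge Q^{10}$, $\varepsilon=Q^{-o(1)}$, and $f\to F$ in $L^2$. Through step (vi), limits refer to this sequence or its subsequences, and the positive constants $c,C$ are uniform along it.

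Since $|\psi_p(x+iy)|\le e^{|p||y|+y^2/2}$, summing (10) over dyadic annuli gives $|F^\Omega-f|\le1$ for $|y|\le Q^{1/2}R_0$. Therefore

$$|f(w)|\le4\quad\text{if }\ \vartheta(w)\le\theta,\quad R_0/Q\le|w|\le Q^{1/2}R_0. \tag{11}$$

If $\chi(v_0)<\pi/3$, there is also a point $z_*$ with

$$|z_*|=R_0,\qquad\vartheta(z_*)=\theta+1/Q,\qquad|f(z_*)|\ge2. \tag{12}$$

**(iv)** We locate a peak of $f$ just outside the sector. Put $r_0=R_0/Q$. Integration by parts in (10) gives

$$\int_{|p|\le QR_0}|V|^2e^{\varepsilon(|p|^2-r_0^2)_+/2}\,dp\le C.$$

The Cauchy–Schwarz inequality and Plancherel's theorem yield, respectively,

$$\log|f(x+iy)|\le r_0^2-\frac{\varepsilon x^2}6+\frac{2y^2}\varepsilon,\qquad\|f(\cdot+iy)\|\le Ce^{r_0|y|+2y^2/\varepsilon}. \tag{13}$$

In particular $\theta\ge c\varepsilon$, by (12) when $\chi(v_0)<\pi/3$ and trivially otherwise.

The residual $\varrho=\lambda f-\mathcal N(f)$ is entire by Eq. (6). It satisfies

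$$\|\varrho\|\le Ce^{-\varepsilon Q^2R_0^2/2},\qquad \|\varrho(\cdot+iy)\|\le Ce^{3r_0|y|+6y^2/\varepsilon}.$$

The inequality $\|\varrho(\cdot+iy)\|^2\le\|\varrho\|\,\|\varrho(\cdot+2iy)\|$ and the mean value property now give

$$|\lambda f(w)-\mathcal N(f)(w)|\le1,\qquad|w|\le Q^{1/3}R_0. \tag{14}$$

Apply the two-constants theorem to (11) and (13), on rectangles of unit width in the variable $\log w$. For $Q^{-1/3}\le|w|/R_0\le Q^{1/3}$ we get

$$\log\frac{|f(w)|}4\le\begin{cases}-c\varepsilon\,(\theta-\vartheta(w))\,|w|^2,&\vartheta(w)\le\theta,\\[2pt] C\varepsilon^{-1}(\vartheta(w)-\theta)\,|w|^2,&\vartheta(w)\ge\theta.\end{cases} \tag{15}$$

The case $\chi(v_0)=\pi/3$ cannot persist. In that case the maximum principle on $|\arg w|\le3\pi/10$, $R_0/Q\le|w|\le R_0$, would give

$$\log|f/4|\le-c\varepsilon R_0^2\big[\operatorname{Re}(w/R_0)^{5/3}-Q^{-5/3}\big].$$

On the circle of radius $r_1=Q^{-1/3}R_0$, we would have $\log|f|\le-c\varepsilon Q^{1/9}r_1^2$ on a fixed arc and $\log|f|\le3r_1^2/\varepsilon$ elsewhere. Poisson's inequality would force $f\to0$ uniformly on $|w|\le r_1/2$, although $f\to F\ne0$. So (12) holds.

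Put $\delta_0=Q^{-1/100}$. The mean of $\log|f|$ over the disc $|w-z_*|\le\delta_0R_0$ is nonnegative. On a fixed fraction of this disc, (15) gives $\log|f|\le-c\varepsilon\delta_0R_0^2$. Hence the disc contains a point $w_*$ with $\log|f(w_*)|\ge c\varepsilon\delta_0R_0^2$. By (15) again, $c\varepsilon^2\delta_0\le\vartheta(w_*)-\theta\le2\delta_0$.

We make a selection of Pólya-peak type. Write $[x]=\max(x,1/x)$ and $E_0=Q^{-1/2}R_0^2$. Let $\gamma\downarrow0$ so slowly that $(\varepsilon/2)^{-1/\gamma}=Q^{o(1)}$. Maximize

$$\frac{\log|f(w)|-E_0}{|w|^2(\vartheta(w)-\theta)\,\big[|w|/R_0\big]^\gamma\,\big[(\vartheta(w)-\theta)/\delta_0\big]^\gamma}$$

over $|w|\le Q^{1/3}R_0$, $\vartheta(w)>\theta$. By (13) and (15), the numerator is negative unless $|w|\ge Q^{-1/3}R_0$ and $\vartheta(w)-\theta\ge Q^{-2}$. The quotient is at least $c\varepsilon^2$ at $w_*$, so the maximum is attained. Without the bracket factors the quotient is at most $C/\varepsilon$.

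Let $R$ be the modulus of the maximizer, $\theta+\delta$ its angle, and $\Theta$ the numerator there. The last two bounds imply

$$R=Q^{o(1)}R_0,\qquad\delta=Q^{o(1)}\delta_0,\qquad\Theta=Q^{o(1)}\delta R^2,\qquad E_0+\log R=o(\delta^4\Theta). \tag{16}$$

Since $[xy]\le[x][y]$, for $|w|\le Q^{1/3}R_0$ we have

$$\log|f(w)|,\ \log|f^*(w)|\le E_0+(1+o(1))\,\Theta\,a^2b\,[a]^\gamma[b]^\gamma,\qquad a=\frac{|w|}R,\quad b=\frac{(\vartheta(w)-\theta)_+}\delta. \tag{17}$$

The last term is read as zero when $ab=0$.

We may assume that the maximizer is $Re^{i(\theta+\delta)}$, after reflecting $w\mapsto-w$ or exchanging $f$ and $f^*$. The exchange conjugates the kernel, which only changes the signs of $i$ in the jump formula (7).

**(v)** Near the peak we find a point where $f$ behaves like a single exponential. Define

$$u(\zeta)=\Theta^{-1}\log\big|f\big(Re^{i\theta}(1+\delta\zeta)\big)\big|,$$

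and define $\tilde u$ in the same way from $f^*$. By (17), both are at most $(\operatorname{Im}\zeta)_++o(1)$ on compact sets. Also $u\ge1$ at a point tending to $i$. Compactness and the maximum principle give $u\to\operatorname{Im}\zeta$ in $L^1_{\rm loc}(\Pi)$, where $\Pi$ is the upper half-plane.

We can arrange one of two cases:

- Case 1: $\tilde u\to-\infty$ locally uniformly in $\mathbb C$.
- Case 2: $\tilde u\to\beta\operatorname{Im}\zeta$ in $L^1_{\rm loc}(\Pi)$, for some $\beta\in[0,1]$.

Indeed, if Case 1 fails, take a subharmonic limit $\tilde u_\infty$ and put $\beta=\sup_\Pi\tilde u_\infty/\operatorname{Im}\zeta\le1$. If $\beta<0$, this limit would be nonconstant and bounded above on $\mathbb C$, which is impossible. Choose points $x_j+iy_j$ approaching the supremum. By the maximum principle, $\tilde u_\infty(x_j+y_j\zeta)/y_j\to\beta\operatorname{Im}\zeta$ in $L^1_{\rm loc}(\Pi)$. Replace $(R,\delta R,\Theta)$ by $(R(1+\delta x_j),y_j\delta R,y_j\Theta)$ and let $j\to\infty$ slowly. This produces Case 2 and preserves (16), (17) and the limit of $u$.

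On the disc $|\zeta-i|<1/2$, the Riesz measure $\mu$ of $u$ has mass tending to zero. There $u-\operatorname{Im}\zeta$ is the logarithmic potential of $\mu$ plus a harmonic function tending to zero. In addition, $\int|\zeta-\xi|^{-1}d\mu(\xi)\to0$ in $L^1$ of the disc. Choose $\zeta_1\to i$ at which this integral tends to zero and $u(\zeta_1)\to1$. The inequality $\log|1+x|\le|x|$ gives

$$u(\zeta_1+\sigma)-u(\zeta_1)\le\operatorname{Im}\sigma+o(1)|\sigma|,\qquad|\sigma|\le1/4 .$$

In Case 2 choose $\zeta_1$ so that the same statements hold for $\tilde u$, with value and slope $\beta$.

Put $z=Re^{i\theta}(1+\delta\zeta_1)$ and $\nu=\Theta/(\delta R)\to\infty$. By Montel's and Liouville's theorems,

$$|f(z)|=e^{(1+o(1))\Theta},\qquad\frac{f(z+e^{i\theta}\sigma/\nu)}{f(z)}\to e^{-i\sigma} \tag{18}$$

locally uniformly in $\sigma$. In Case 2, $|f^*(z)|=e^{(\beta+o(1))\Theta}$, and the corresponding ratio tends to $e^{-i\beta\sigma}$.

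Define the height

$$h(w)=\frac{\operatorname{Im}(e^{-i(\theta-\delta)}w)}{\delta R}.$$

Then $h(z)\to2$. Choose $q\in-i\mathbb R_+$ with $h(z+2q)=0$. Since $\theta\le\pi/3$, the length $|q|$ is comparable to $\delta R$. Uniformly for $0\le\eta\le4$,

$$|f(z+\eta q)|\le|f(z)|e^{-(1-o(1))\min(\eta,1)\Theta},\qquad|f^*(z+\eta q)|\le|f^*(z)|e^{o(1)\eta\Theta}, \tag{19}$$

where the second bound applies in Case 2. For small $\eta$ these follow from the choice of $\zeta_1$. For the remaining $\eta$ they follow from (17) and, for $f^*$, Hartogs' bound in $\Pi$.

We also need a bound in terms of height. If $b>0$ in (17), then $|h(w)|\ge a\sin((1+b)\delta)/\delta$. Thus $a\le(1+o(1))|h|/(1+b)$ for $b\le100$, and $a\le2|h|/(1+b)$ for larger $b$. Since $b/(1+b)^2\le1/4$ and $\gamma\to0$, we obtain

$$\log|f(w)|,\ \log|f^*(w)|\le E_0+\Big(\frac{h(w)^2}4+o(1)|h(w)|\Big)\Theta \tag{20}$$

uniformly for $|h(w)|\le2$ and $|w|\le Q^{1/3}R_0$.

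**(vi)** We evaluate Eq. (6) at $z$. Put $L=R/\delta^2$ and

$$\Gamma(\tau)=\tau+i\tan(\theta-\delta)\operatorname{sgn}(\tau)\min(|\tau|,L),\qquad\mathcal C_k=kq+\Gamma(\mathbb R).$$

In each quadrant, deform each half-axis of integration into $[0,q]$ followed by the corresponding half of $\mathcal C_1$. In the terms with exactly one variable on $[0,q]$, deform the other path further into $[q,2q]$ followed by half of $\mathcal C_2$. All paths stay in $e_j\operatorname{Re}y_j\ge0$, and (7) and (13) justify the deformations. We get

$$\mathcal N(f)(z)=I_1+2I_2+I_3 .$$

Here $I_1$ has both variables on $\mathcal C_1$, and $I_2$ has $y_1\in[0,q]$, $y_2\in\mathcal C_2$. By (7), the remaining term is

$$I_3=-\frac{iq^2}2\iint_{[0,2]^2\setminus(1,2]^2}e^{i\eta_1\eta_2q^2/2}f(z+\eta_1q)f(z+\eta_2q)f^*(z+\eta_1q+\eta_2q)\,d\eta. \tag{21}$$

The distant parts of the paths are negligible. By (13) and (15),

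$$|f(w)|,\ |f^*(w)|\le4e^{-c\varepsilon\delta|w|^2}\quad\text{if }\ \vartheta(w)\le\theta-\frac\delta2,\quad|w|\ge\frac{\delta R}2,\quad|\operatorname{Im}w|\le10L. \tag{22}$$

Let $\tau_1,\tau_2$ be the curve parameters, with $\tau_1=0$ in $I_2$. The three arguments in Eq. (6) differ by $O(R)$ from $\Gamma(\tau_1)$, $\Gamma(\tau_2)$ and $\Gamma(\tau_1)-\Gamma(-\tau_2)$. These are chords of $\Gamma$, so their angles are at most $\theta-\delta$. An argument of modulus at least $CR/\delta$ therefore satisfies (22). Any other argument contributes at most $\exp(CR^2/\varepsilon\delta^2)$, by (13). For $|\tau|=\max|\tau_j|\ge L$, the product is thus at most $e^{-c\varepsilon\delta|\tau|^2}$, and this region contributes $o(1)$.

In the rest of $I_1$, the three heights are $1+o(1)$, $1+o(1)$ and $0$. By (16) and (20),

$$|I_1|\le e^{(1/2+o(1))\Theta}=o(|f(z)|).$$

In the rest of $I_2$, write $y_1=\eta q$ with $0<\eta\le1$. The point $w=z+y_2$ runs along the line $h=0$, and $|y_2|\ge1$. We claim that in each quadrant

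$$\Big|\int K f(w)f^*(w+\eta q)\,dw\Big|\le C\big(1+|\eta q|^{-1/2}\big)e^{\eta\Theta/3}. \tag{23}$$

For $\eta\ge\delta^4$, this follows from (16) and (20).

For $\eta<\delta^4$, replace the part $|\operatorname{Re}w|\le\delta R$ of the line by the real segment and two vertical sides. This detour stays in $\operatorname{Re}y_2\le-1$. On the real segment, the Cauchy–Schwarz inequality and (13) bound the integral of $|f(w)f^*(w+\eta q)|$ by

$$C\exp\big(r_0\eta|q|+2\eta^2|q|^2/\varepsilon\big)=Ce^{o(1)\eta\Theta}.$$

On the remaining path both $w$ and $w+\eta q$ satisfy (22). This proves (23).

Combining (19) and (23), we find

$$|I_2|\le C|f(z)||q|\int_0^1\big(1+|\eta q|^{-1/2}\big)e^{-\eta\Theta/2}d\eta+o(1)=o(|f(z)|),$$

because $|q|/\Theta=O(1/\nu)\to0$.

In Case 1, $I_3\to0$. In Case 2, substitute $\eta_j=\sigma_j/\Theta$ in Eq. (21) and pass to a subsequence on which $\theta$ converges. The limits (18) and the bounds (19) allow dominated convergence, which gives

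$$I_3=-\frac{iq^2}{2\Theta^2}\,\frac{f(z)^2f^*(z)}{(1+\beta)^2(1-i\tan\theta)^2}\,(1+o(1)).$$

We have shown that

$$\text{either}\quad|\mathcal N(f)(z)|=o(|f(z)|)\qquad\text{or}\qquad|\mathcal N(f)(z)|\ge e^{\Theta/2}|f(z)|. \tag{24}$$

Both alternatives contradict (14), since $\lambda>0$ and $|f(z)|\to\infty$. The lower bound in (a) follows.

**(vii)** It remains to count oscillations. Let $A$ be real and even or odd. Jensen's formula and (9) give $Z(T)\le CT^2$. By Eq. (8), for $t>0$,

$$A=\operatorname{Re}\big(e^{it^2/2}G\big),\qquad G=G_++G_-^* .$$

Write $G=\rho e^{i\varphi}$ with $\rho$ real and $\varphi'=\operatorname{Im}(G'/G)$. The singularities of $\varphi'$ at real zeros of $G$ are removable.

Consider any sequence $T\to\infty$ with $\log M(T)=o(T^2)$. In the sector, the subharmonic functions $T^{-2}\log|G(T\zeta)|$ are at most $o(1)$ on compact sets. They are at least $-o(1)$ somewhere on $[1,3]$. By compactness and the maximum principle, they tend to zero in $L^1_{\rm loc}$.

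Fix $0<a<b$. Near $[a,b]$, the function $\log|G(T\zeta)|$ is therefore a sum of $o(T^2)$ terms $\log|\zeta-\xi_j|$ and a harmonic function with gradient $o(T^2)$. Each zero contributes at most $\pi$ to the variation of $\varphi$. Hence

$$\int_{aT}^{bT}|\varphi'|\,dt=o(T^2),$$

and $\rho$ has $o(T^2)$ zeros in this interval. It follows that $A$ has at least $(b^2-a^2)T^2/2\pi-o(T^2)$ sign changes in $[aT,bT]$.

For the opposite inequality, use $2A=e^{it^2/2}G+e^{-it^2/2}G^*$. Off the real axis one term dominates, except on a set whose measure in the variable $t/T$ tends to zero. So

$$T^{-2}\log|A(T(x+iy))|\to|xy|$$

in $L^1_{\rm loc}$ of the sector. The limiting Riesz measure is $x\,dx/\pi$ on the real axis. Thus $A$ has at most $(b^2-a^2)T^2/2\pi+o(T^2)$ zeros in $[aT,bT]$.

Take $b=1$ and let $a\to0$, using $Z(aT)\le Ca^2T^2$. The left side of (3) is then $o(T^2)$ along every such sequence. Consequently, for each $\varepsilon>0$ there is $\varepsilon'>0$ such that (3) holds for all large $T$ with $M(T)>e^{-\varepsilon'T^2}$. The other values of $T$ form a thin set.

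For some fixed $\Lambda$, this thin set contains no interval $[T/\Lambda,T]$. Since $N$ is nondecreasing, $N(T)\ge cT^2$ for all large $T$. This proves (b).

For a general soliton, each of $\operatorname{Re}A(\pm t)$ and $\operatorname{Im}A(\pm t)$ has the form $\operatorname{Re}(e^{it^2/2}G)$. One of them reaches modulus $M(T)/2$ on $[T,3T]$. The same count with $a=1$, $b=2$ completes (a).

Finally, let $\langle d\rangle$ be arbitrary, and suppose that both functions in (c) are bounded. We have $(\lambda,\langle d\rangle)\ne(0,0)$, because $\int\bar F\mathcal N(F)>0$. The marginals of $|V|^2$ in $t_0$ and $\omega_0$ are Gaussian convolutions of $|A|^2$ and $|\hat A|^2$. Hence $\mathcal E(T)\le e^{-\varepsilon T^2}$ for large $T$, with a smaller fixed $\varepsilon$.

No truncation is now needed. Take $f=F$ and define $\chi$ from $F$. Choose $v_0\to\infty$ with $\chi(v_0)\to\liminf_{v\to\infty}\chi(v)$, and let $Q\to\infty$ slowly. Then (11) and (13) hold, and steps (iv)–(vi) give (24), whose derivation did not use (14). Here $c\le\theta\le\pi/3$.

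By (18), the left side of Eq. (5) at $z$ equals

$$\Big\{\lambda+\langle d\rangle\Big[\big(\nu e^{-i\theta}\pm\tfrac12Re^{i\theta}\big)^2+o(\nu^2+R^2)\Big]\Big\}f(z),$$

where the sign depends on whether $f$ and $f^*$ were exchanged. The bounds on $\theta$ give $|\nu e^{-i\theta}\pm\frac12Re^{i\theta}|\ge c(\nu+R)$. The factor in braces therefore has modulus between $c$ and $C(\nu+R)^2=e^{o(\Theta)}$. This contradicts (24) and proves (c). ∎

Thus the quadratic oscillations found numerically in Ref. [3] follow from the path-averaged equation, with the predicted coefficient $1/2s$. Part (a) needs no symmetry and applies to the ground states of Ref. [2], whose evenness is stated as a conjecture in Ref. [12]. The full tail formula of Ref. [3] is not proved here: we obtain neither an exponential lower bound nor the prefactor. Removing the thin exceptional set and extending the oscillation law to $\langle d\rangle\ne0$ are also beyond this Letter.

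**References**

1. I. Gabitov and S. K. Turitsyn, Opt. Lett. **21**, 327 (1996).
2. M. Kunze, Calc. Var. Partial Differential Equations **19**, 307 (2004).
3. P. M. Lushnikov, Opt. Lett. **26**, 1535 (2001); arXiv:nlin/0103050.
4. P. M. Lushnikov, "Oscillating tails of dispersion-managed soliton," arXiv:nlin/0407023 (2004).
5. D. Hundertmark and Y.-R. Lee, Commun. Math. Phys. **286**, 851 (2009); arXiv:0804.3778.
6. M. B. Erdoğan, D. Hundertmark and Y.-R. Lee, Math. Res. Lett. **18**, 11 (2011); arXiv:1009.3707.
7. W. R. Green and D. Hundertmark, Lett. Math. Phys. **106**, 221 (2016); arXiv:1212.4004.
8. P. Constantin and J.-C. Saut, J. Amer. Math. Soc. **1**, 413 (1988).
9. L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).
10. S. B. Angenent, Proc. Roy. Soc. Edinburgh A **115**, 91 (1990).
11. A. Gajadharsingh and P.-A. Bélanger, "Dispersion-managed solitons as the interference of chirped complex conjugate pulses," Proc. NLGW 2004, paper MC7.
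12. S. Herr, D. Hundertmark, J. L. Marzuola and T. Van Hoose, arXiv:2609.07535 (2026).
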